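\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{introtheorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\sld}{\mathrm{sld}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\colim}{colim}

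\title{A short proof of the principal fibration lemma for generalized spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann, Engelmann and Mattis extended the principal fibration lemma of Bousfield and Kan to monadic resolutions in an $\infty$-topos, and used it to study completions of sheaves, equivariant spaces and motivic spaces.
We give a short proof of their theorem.
It treats the stages of the resolution tower one at a time, inside the $\infty$-topos, and needs no theory of groups, actions or bundles of pro-objects.
It also shows that one of their axioms can be omitted.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A homology theory replaces a space by a linear object.
Iterating this replacement gives a cosimplicial space, whose totalization is the \emph{Bousfield--Kan completion}.
For a space that is already linear the resolution splits, and there is nothing to compute.
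Nilpotent spaces are built from linear ones by principal fibrations, so the basic question is whether completion respects such fibrations.
The classical answer is the following \cite[II.2.2]{BK}.

\begin{theorem*}[Bousfield--Kan]
Let $A$ be a subring of $\mathbb Q$ or a quotient of $\mathbb Z$.
Completion at $A$ takes a principal fibration with connected fiber to a fiber sequence.
\end{theorem*}

Bachmann, Engelmann and Mattis prove a version of this theorem in an arbitrary $\infty$-topos \cite[Theorem 5.7]{BEM}.
It is the main general result of their paper, and their convergence theorems for sheaves, genuine $G$-spaces and motivic spaces all rest on it.
The purpose of this article is to give a simpler proof.

\subsection{Results}
Let $\cX$ be an $\infty$-topos, let $\cD$ be a stable presentably symmetric monoidal $\infty$-category with a $t$-structure, and let
\[ L \colon \cX_* \rightleftarrows \cD : R \]
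be the adjunction induced by a symmetric monoidal left adjoint $\cX \to \cD$.
The partial totalizations
\[ T^n X = \Tot^n (RL)^{\bullet+1} X \]
form a pro-object $T^\bullet X$, whose pro-truncation is denoted by $\tau_{<\infty} T^\bullet X$.
We use four of the five axioms of \cite{BEM}, namely (C), (M), (S1) and (S2).
They are stated in Section~\ref{sec:setup}.

\begin{introtheorem}[Principal fibration lemma, Theorem~\ref{thm:main}]\label{thm:intro}
Assume \textup{(C)}, \textup{(M)}, \textup{(S1)} and \textup{(S2)}.
Let $F \to E \to B$ be a fiber sequence in $\cX_*$ such that $B$ is connected and $LF, L\Omega B \in \cD_{\ge 1}$.
Then
\[ \tau_{<\infty} T^\bullet F \to \tau_{<\infty} T^\bullet E \to \tau_{<\infty} T^\bullet B \]
is a fiber sequence in $\Pro(\cX_{*,<\infty})$.
\end{introtheorem}

This contains \cite[Theorem 5.7]{BEM}, which assumes in addition that $F$ and $\Omega B$ are connected and that $R$ is conservative on $\cD_{\ge 0}$ (axiom (S3)).

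The applications in \cite[\S6]{BEM} invoke one further result of \cite[\S5]{BEM}, a connectivity estimate for $T^n$.
We recover it as Proposition~\ref{prop:estimate}.
We do not repeat the arguments that identify the completion in the individual examples.

\subsection{Ingredients of the proof}
For a pointed map $p$ with fiber $F$, consider the comparison map
\[ \gamma^n(p) \colon T^n F \to \fib(T^n p). \]
If $p$ is a product projection, then $\gamma^\bullet(p)$ is an equivalence of pro-objects, because $T^\bullet$ preserves products.
Every map to a connected base is a geometric realization of product projections.
Under our hypotheses each $\gamma^n$ commutes with this realization, because $T^n$ preserves it and takes its terms to connected objects.
The theorem follows by mapping into truncated objects.

The proof in \cite{BEM}, which is the only earlier one we know in this generality, also starts from compatibility with products and realizations.
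Ours is simpler in two respects.

First, in \cite{BEM} these compatibilities are used to make $\tau_{<\infty}T^\bullet \Omega B$ a group acting on $\tau_{<\infty}T^\bullet F$, and the fiber sequence is reconstructed from the action.
This needs the bundle theory for pro-truncated objects developed in \cite[\S2]{BEM}, including the theorem that a pro-connected group object is a cofiltered limit of ordinary group objects.
We take fibers before passing to pro-objects, and so need none of this theory.

Second, the stages $T^n$ are analyzed in \cite{BEM} by comparing cubes of codegeneracies with cubes of faces.
The connectivity of their total fibers is found by an induction involving cross effects, starting from an estimate proved by monadicity \cite[Appendix A, Lemmas 5.2 and 3.4]{BEM}.
We use the recursion
\[ T^n X \simeq RLX \times_{T^{n-1}RLX} T^{n-1}X, \]
a triangle identity, and one lemma on functors that preserve realizations.
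The starting estimate follows directly from the universal property of the counit, which is why (S3) disappears.

\begin{remark}
The individual tools have precedents.
Our treatment of products is that of \cite[Proposition 5.1]{BEM}, an instance of Bousfield's principle that a completion can be computed from any suitable resolution \cite{Bou}.
Lemma~\ref{lem:conn} goes back in spirit to Dold and Puppe \cite{DP}, and its proof uses the same simplicial resolution as \cite[Lemma 5.2]{BEM}.
Cubical models of the tower are well known; see \cite{Car,MNN,BH}.
Blomquist and Harper \cite{BH} also use the retractions supplied by codegeneracies to compute fibers of coface cubes.
Lemma~\ref{lem:BF} is Lurie's form of a theorem of Bousfield and Friedlander \cite[Theorem B.4]{BF}.
It is applied in \cite[Proposition 5.5]{BEM} to the layers of the tower, whereas we apply it also to the fibration itself.
Lemma~\ref{lem:pro} is known in stronger forms \cite{HHW,Hai}, and we include a direct proof.
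For a fibration theorem in the different setting of structured ring spectra, see \cite{Sch}.
\end{remark}

\subsection{Organization}
Section~\ref{sec:towers} contains the facts about realizations and towers that we need.
Section~\ref{sec:setup} states the axioms and derives two connectivity lemmas.
The theorem is proved in Section~\ref{sec:BK}.
Section~\ref{sec:applications}, which is not needed for the theorem, records the connectivity estimate and a convergence criterion.

\subsection{Notation and conventions}
Our references for $\infty$-categories are \cite{HTT,HA}.
Connectivity is indexed as in \cite[\S6.5.1]{HTT}, so that \emph{connected} means $1$-connective, and we use the elementary properties of $n$-connective maps established there.
A \emph{realization} is a colimit over $\Delta^{\mathrm{op}}$.
Realizations in $\cX_*$ are computed in $\cX$.
Mapping spaces between pointed objects are pointed mapping spaces.
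No result of \cite{BEM} is used in the proofs.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l}
notation & meaning & definition \\ \hline
$c$, $\tau_{<\infty}$ & constant pro-object, pro-truncation & \S\ref{subsec:pro} \\
$Q$, $\eta$, $\epsilon$ & the monad $RL$, the unit, the counit & \S\ref{sec:setup} \\
$\cC$ & pointed objects $X$ with $LX \in \cD_{\ge 1}$ & \S\ref{sec:setup} \\
$\CB^\bullet$, $T^n$ & cobar resolution, its partial totalizations & \S\ref{subsec:tower} \\
$D^n$ & functor describing the $n$-th layer of $T^\bullet$ & \S\ref{subsec:stages}
\end{tabular}
\end{center}

\section{Realizations and towers in an \texorpdfstring{$\infty$}{infinity}-topos}\label{sec:towers}
In this section $\cX$ is any $\infty$-topos.

\subsection{Geometric realizations}
We quote the following standard result.

\begin{lemma}[{\cite[Lemma 5.5.6.17]{HA}}]\label{lem:BF}
Let $U_\bullet \to W_\bullet \leftarrow V_\bullet$ be maps of simplicial objects in $\cX_*$, with every $W_k$ connected.
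Then $|U_\bullet \times_{W_\bullet} V_\bullet| \to |U_\bullet| \times_{|W_\bullet|} |V_\bullet|$ is an equivalence.
\end{lemma}

\begin{lemma}\label{lem:cech}
Let $p \colon E \to B$ be a map in $\cX_*$ with fiber $F$ and with $B$ connected.
Let $B_\bullet$ be the \v Cech nerve of $* \to B$, so that $B_k \simeq (\Omega B)^k$, and let $p_\bullet \colon E_\bullet \to B_\bullet$ be the base change of $p$.
Then:
\begin{enumerate}
\item $|p_\bullet| \simeq p$, and each map $\fib(p_k) \to F$ is an equivalence.
\item Each $p_k$ is equivalent, as a pointed map, to the projection $F \times B_k \to B_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $B$ is connected, $* \to B$ is an effective epimorphism, so $|B_\bullet| \simeq B$.
Statement (1) follows because colimits are universal and base change does not alter fibers.
Statement (2) holds because the pointed map $B_k \to B$ factors through $B_0 = *$.
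\end{proof}

\subsection{Pro-truncated objects}\label{subsec:pro}
The $\infty$-category $\Pro(\cX_*)$ has all small limits, and the embedding $c \colon \cX_* \to \Pro(\cX_*)$ preserves finite limits.
We identify a tower $U^\bullet$ with the pro-object $\lim_n cU^n$.
Thus fibers of maps of towers are computed levelwise, and
\[ \Map(U^\bullet, cZ) \simeq \colim_n \Map(U^n, Z). \]
Let $\cX_{*,<\infty} \subset \cX_*$ consist of the objects that are $m$-truncated for some $m$.
The inclusion of $\Pro(\cX_{*,<\infty})$ into $\Pro(\cX_*)$ has a left adjoint $\tau_{<\infty}$, given on towers by $\tau_{<\infty} U^\bullet = \lim_{m,n} c\,\tau_{\le m} U^n$.
By adjunction, $\tau_{<\infty}$ inverts a map if and only if $\Map(-,cZ)$ inverts it for every truncated $Z$.

\begin{lemma}\label{lem:pro}
\begin{enumerate}
\item For a map of towers $u^\bullet$, the map $\tau_{<\infty}\fib(u^\bullet) \to \fib(\tau_{<\infty} u^\bullet)$ is an equivalence.
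\item Let $(u^n_\bullet)_n$ be a map of towers of simplicial objects in $\cX_*$.
If $\tau_{<\infty}$ inverts $(u^n_k)_n$ for every $k$, then it inverts $(|u^n_\bullet|)_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $u \colon U \to V$ in $\cX_*$, the map $\fib(u) \to \fib(\tau_{\le m}u)$ is the composite
\[ U \times_V * \to U \times_{\tau_{\le m}V} * \to \tau_{\le m}U \times_{\tau_{\le m}V} *. \]
The first arrow is a base change of the diagonal of $V \to \tau_{\le m}V$, and the second is a base change of $U \to \tau_{\le m}U$.
So the composite is $m$-connective, and $\Map(-,Z)$ inverts it whenever $Z$ is $(m-1)$-truncated.
Apply this to each $u^n$, and for fixed truncated $Z$ take the colimit over $m$ and $n$.

(2) Let $Z$ be $m$-truncated.
For cosimplicial $m$-truncated spaces, $\Tot$ agrees with the finite limit $\Tot^{m+1}$, and so commutes with filtered colimits.
Hence for any tower $(U^n_\bullet)_n$ of simplicial objects we have
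\[ \colim_n \Map(|U^n_\bullet|, Z) \simeq \colim_n \Tot \Map(U^n_\bullet, Z) \simeq \Tot \colim_n \Map(U^n_\bullet, Z). \]
The hypothesis says that $(u^n_\bullet)_n$ induces an equivalence on each term of the last totalization.
\end{proof}

\section{Setup and axioms}\label{sec:setup}
From now on we fix a stable presentably symmetric monoidal $\infty$-category $\cD$ and a symmetric monoidal left adjoint $L_+ \colon \cX \to \cD$.
It induces an adjunction $L \colon \cX_* \rightleftarrows \cD : R$, where $LX = \cof(L_+{*} \to L_+X)$.
We write $Q = RL$, and $\eta$, $\epsilon$ for the unit and counit.
We also fix a $t$-structure on $\cD$, with connective part $\cD_{\ge 0}$ (written $\cD^{\sld}_{\ge 0}$ in \cite{BEM}) and homotopy objects $\pi_i$.
Our standing assumptions are these.
\begin{itemize}
\item[(C)] The functor $R \colon \cD_{\ge 0} \to \cX_*$ preserves realizations.
\item[(M)] If $X \in \cX_*$ and $M \in \cD_{\ge 0}$, then $LX \otimes M \in \cD_{\ge 0}$.
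\item[(S1)] If $M \in \cD_{\ge 0}$, then $LRM \in \cD_{\ge 0}$.
\item[(S2)] If $M \in \cD_{\ge 1}$, then $\epsilon_M \colon LRM \to M$ is an isomorphism on $\pi_1$.
\end{itemize}
(In \cite{BEM}, axiom (C) is required for all sifted colimits.)

For pointed $X$ there is a natural splitting $L_+X \simeq \mathbf 1 \oplus LX$.
Since $L_+$ is symmetric monoidal, it gives a natural equivalence
\begin{equation}\label{eq:split}
L(X \times Y) \simeq LX \oplus LY \oplus (LX \otimes LY).
\end{equation}
Let $\cC \subset \cX_*$ be the full subcategory of those $X$ with $LX \in \cD_{\ge 1}$.
It is closed under colimits.
By \eqref{eq:split} and (M), it is also closed under finite products.

\subsection{First consequences}
Let $f \colon M \to M'$ be a map in $\cD$ with fiber $K$.
Its \v Cech nerve $M_\bullet$ has $M_j \simeq M \oplus K^{\oplus j}$, and the degeneracy $M = M_0 \to M_j$ is the inclusion of the first summand.
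Moreover $|M_\bullet| \simeq M'$, because the fiber of $M_\bullet \to M'$ is the \v Cech nerve of $K \to 0$, which is split and so has realization $0$.

\begin{lemma}\label{lem:conn}
Let $a \in \mathbb Z$ and let $\Phi \colon \cD_{\ge a} \to \cD_{\ge a}$ be a functor that preserves realizations.
If $f$ is a map in $\cD_{\ge a}$ with $\cof(f) \in \cD_{\ge k}$, then $\cof(\Phi f) \in \cD_{\ge k}$.
\end{lemma}
\begin{proof}
We use induction on $k$.
For $k \le a$ there is nothing to prove, so let $k > a$.
The fiber $K$ of $f \colon M \to M'$ lies in $\cD_{\ge k-1} \subset \cD_{\ge a}$, so the \v Cech nerve $M_\bullet$ lies in $\cD_{\ge a}$.
Therefore
\[ \cof(\Phi f) \simeq |C_\bullet|, \qquad C_j = \cof(\Phi M \to \Phi M_j). \]
The map $M \to M_j$ has cofiber $K^{\oplus j} \in \cD_{\ge k-1}$, so $C_j \in \cD_{\ge k-1}$ by induction.
Hence $|C_\bullet| \in \cD_{\ge k-1}$.
The functor $\pi_{k-1} \colon \cD_{\ge k-1} \to \cD^\heartsuit$ is a left adjoint, so $\pi_{k-1}|C_\bullet|$ is a quotient of $\pi_{k-1}C_0$.
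But $C_0 = 0$.
\end{proof}

\begin{lemma}\label{lem:first}
\begin{enumerate}
\item For $k \ge 0$, the functor $LR$ takes $\cD_{\ge k}$ to itself and preserves realizations there.
\item If $M \in \cD_{\ge 1}$, then $RM$ is connected.
\item If $M \in \cD_{\ge 1}$, then $\cof(\epsilon_M) \in \cD_{\ge 3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $k=0$ this follows from (C) and (S1).
For general $k$, apply Lemma~\ref{lem:conn} to $\Phi = LR$, $a = 0$ and the map $0 \to M$.

(2) The \v Cech nerve $M_\bullet$ of $0 \to M$ lies in $\cD_{\ge 0}$, so $RM \simeq |RM_\bullet|$ by (C).
Thus $* = RM_0 \to RM$ is an effective epimorphism.

(3) By (1) and (S2), $\epsilon_M$ is a map in $\cD_{\ge 1}$ that is an isomorphism on $\pi_1$.
It remains to see that it is an epimorphism on $\pi_2$.
Put $N = \Omega\tau_{\ge 2}M \in \cD_{\ge 1}$.
By (S2) for $N$, the composite
\[ L\Sigma RN \simeq \Sigma LRN \xrightarrow{\ \Sigma\epsilon_N\ } \Sigma N = \tau_{\ge 2}M \to M \]
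is an isomorphism on $\pi_2$.
Like every map from an object in the image of $L$ to $M$, it factors through $\epsilon_M$.
\end{proof}

\section{Bousfield--Kan completion}\label{sec:BK}
We show that $T^\bullet$ preserves products (Proposition~\ref{prop:products}), and that on $\cC$ each $T^n$ has connected values and preserves realizations (Proposition~\ref{prop:stages}).
We then deduce the theorem.

\subsection{The tower}\label{subsec:tower}
The adjunction determines the augmented cobar resolution
\[ \CB^\bullet_+ \colon \Delta_+ \to \Fun(\cX_*,\cX_*), \qquad [j] \mapsto Q^{j+1}. \]
We recall its formal properties, which hold for every adjunction of $\infty$-categories \cite{RV}.
It is a monoidal functor, taking joins to composites and $\emptyset \to [0]$ to $\eta$.
The augmented cosimplicial functors $L \circ \CB^\bullet_+$ and $\CB^\bullet_+ \circ R$ are split.
Recall also that any functor takes a split augmented cosimplicial object to a limit diagram \cite[dual of Lemma 6.1.3.16]{HTT}.

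Put $T^n = \Tot^n \CB^\bullet = \lim_{\Delta_{\le n}} \CB^\bullet$ for $n \ge 0$, and $T^{-1} = *$.
These functors preserve the point and come with compatible augmentations $\id \to T^n$.
By \cite[Lemma 1.2.4.17]{HA}, the partial totalization of any cosimplicial object is the limit of its restriction to the poset of nonempty subsets of $[n]$.
So
\begin{equation}\label{eq:cube}
T^n X \simeq \lim_{\emptyset \ne S \subset [n]} Q^{|S|} X .
\end{equation}
As this limit is finite, we have $T^\bullet X \simeq \lim_{[j] \in \Delta} cQ^{j+1}X$ in $\Pro(\cX_*)$.
The splitting of $\CB^\bullet_+ \circ R$ now shows that the augmentation is an equivalence
\begin{equation}\label{eq:linear}
cRM \simeq T^\bullet RM \qquad \text{for all } M \in \cD.
\end{equation}

\subsection{Products}
\begin{proposition}\label{prop:products}
For $X, Y \in \cX_*$, the map $T^\bullet(X \times Y) \to T^\bullet X \times T^\bullet Y$ is an equivalence.
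\end{proposition}
\begin{proof}
Suppose that an augmented cosimplicial object $Z \to Z^\bullet$ becomes split after applying $L$.
Since $cQ^{j+1}$ factors through $L$, we have $cQ^{j+1}Z \simeq \lim_k cQ^{j+1}Z^k$ for all $j \ge 0$.
Taking the limit over $j$ gives $T^\bullet Z \simeq \lim_k T^\bullet Z^k$.

This applies to $X \to X^\bullet = \CB^\bullet X$ and to $Y \to Y^\bullet = \CB^\bullet Y$.
It also applies to $X \times Y \to X^\bullet \times Y^\bullet$, since by \eqref{eq:split} the splittings of $LX^\bullet$ and $LY^\bullet$ induce one of $L(X^\bullet \times Y^\bullet)$.
The map in the statement is thus the limit of the corresponding maps for the pairs $(X^k,Y^k)$.
These are equivalences by \eqref{eq:linear}, because $X^k$, $Y^k$ and $X^k \times Y^k$ all lie in the image of $R$.
\end{proof}

\subsection{Connectivity and geometric realizations}\label{subsec:stages}
\begin{lemma}\label{lem:recursion}
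For $n \ge 0$, the object $T^nX$ is naturally the pullback of the lower and right maps in the naturality square of the augmentation
\begin{equation}\label{eq:square}
\begin{tikzcd}
X \ar[r] \ar[d,"\eta_X"'] & T^{n-1}X \ar[d,"T^{n-1}\eta_X"] \\
QX \ar[r] & T^{n-1}QX.
\end{tikzcd}
\end{equation}
The map from $X$ to the pullback is the augmentation, and the projection to $T^{n-1}X$ is the tower map.
\end{lemma}
\begin{proof}
As $\CB^\bullet_+$ is monoidal, the cube $S \mapsto Q^{|S|}$, for $S \subset [n]$, is the $(n+1)$-fold horizontal composite of $\eta$ with itself.
Let the vertex $n$ correspond to the innermost factor.
Then the cube for $X$ is the map, induced by $\eta_X$, from the $n$-dimensional cube for $X$ to the one for $QX$.

The indexing poset in \eqref{eq:cube} is the union of the upward closed subsets $P' = \{S \mid n \in S\}$ and $P'' = \{S \mid S \ne \{n\}\}$.
So $T^nX$ is the pullback of the limits over $P'$ and $P''$ along the limit over $P' \cap P''$.
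The first limit is $QX$, since $\{n\}$ is initial in $P'$.
The second is $T^{n-1}X$, since the inclusion of the nonempty subsets of $[n-1]$ into $P''$ has the right adjoint $S \mapsto S \setminus \{n\}$.
The third is $T^{n-1}QX$.
The description of the cube identifies the maps as stated.
\end{proof}

Define endofunctors of $\cD$ by
\[ D^0 = \id, \qquad D^{n+1}M = \Omega\fib\bigl(D^n\epsilon_M \colon D^nLRM \to D^nM\bigr). \]

\begin{lemma}\label{lem:layers}
Let $n \ge 0$.
\begin{enumerate}
\item There is a natural fiber sequence $RD^nLX \to T^nX \to T^{n-1}X$.
\item The functor $D^n$ takes $\cD_{\ge 1}$ to itself and preserves realizations there.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $I^n = \fib(\id \to T^{n-1})$.
By Lemma~\ref{lem:recursion}, the fiber of $T^nX \to T^{n-1}X$ is $I^nQX = I^nRLX$.
It suffices to show that $I^nR \simeq RD^n$, which is clear for $n=0$.

By Lemma~\ref{lem:recursion} again, $I^{n+1}X$ is the total fiber of \eqref{eq:square}, that is, $I^{n+1}X \simeq \fib(I^n\eta_X)$.
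For $X = RM$, the triangle identity makes $r = I^nR\epsilon_M$ a retraction of $s = I^n\eta_{RM}$, naturally in $M$.
The fiber sequence $\fib(s) \to \fib(rs) \to \fib(r)$ has contractible middle term, so $\fib(s) \simeq \Omega\fib(r)$.
By induction, and since $R$ preserves limits,
\[ I^{n+1}RM \simeq \Omega\fib(I^nR\epsilon_M) \simeq \Omega\fib(RD^n\epsilon_M) \simeq RD^{n+1}M. \]

(2) This is clear for $n=0$; assume it for $n$.
We have $D^{n+1}M \simeq \Sigma^{-2}\cof(D^n\epsilon_M)$, which preserves realizations in $M \in \cD_{\ge 1}$ by Lemma~\ref{lem:first}(1).
By Lemma~\ref{lem:first}(3), and Lemma~\ref{lem:conn} with $\Phi = D^n$ and $a=1$, the cofiber lies in $\cD_{\ge 3}$.
So $D^{n+1}M \in \cD_{\ge 1}$.
\end{proof}

\begin{proposition}\label{prop:stages}
Each $T^n$ takes objects of $\cC$ to connected objects, and preserves realizations of simplicial objects in $\cC$.
\end{proposition}
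\begin{proof}
We use induction, starting from the trivial case $n=-1$.
For $X \in \cC$, the fiber $RD^nLX$ of $T^nX \to T^{n-1}X$ is connected by Lemmas~\ref{lem:layers} and~\ref{lem:first}(2).
The base is connected by induction, and hence so is $T^nX$.

The functor $Q$ takes $\cC$ to itself by Lemma~\ref{lem:first}(1), and preserves realizations there by (C).
By induction, $Q$, $T^{n-1}$ and $T^{n-1}Q$ all preserve realizations in $\cC$, and the last has connected values.
By Lemma~\ref{lem:BF}, their pullback $T^n$ preserves realizations in $\cC$.
\end{proof}

\subsection{Fiber sequences}
\begin{theorem}[Principal fibration lemma]\label{thm:main}
Let $F \to E \xrightarrow{p} B$ be a fiber sequence in $\cX_*$ with $B$ connected and $F, \Omega B \in \cC$.
Then $\tau_{<\infty}T^\bullet F \to \tau_{<\infty}T^\bullet E \to \tau_{<\infty}T^\bullet B$ is a fiber sequence.
\end{theorem}
\begin{proof}
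For a pointed map $q$, let $\gamma^n(q) \colon T^n\fib(q) \to \fib(T^nq)$ be the comparison map.
It is natural in $q$ and $n$.
By Lemma~\ref{lem:pro}(1), we have to show that $\tau_{<\infty}$ inverts $\gamma^\bullet(p)$.

Take the resolution $p_\bullet \colon E_\bullet \to B_\bullet$ of Lemma~\ref{lem:cech}.
Its terms $B_k \simeq (\Omega B)^k$ and $E_k \simeq F \times (\Omega B)^k$ lie in $\cC$.
Naturality gives a tower of commutative squares
\[
\begin{tikzcd}[column sep=large]
{|T^n\fib(p_\bullet)|} \ar[r,"{|\gamma^n(p_\bullet)|}"] \ar[d] & {|\fib(T^np_\bullet)|} \ar[d] \\
T^nF \ar[r,"\gamma^n(p)"] & \fib(T^np).
\end{tikzcd}
\]
The left map is an equivalence, because $\fib(p_\bullet)$ is constant with value $F$.
The right map is the composite
\[ |\fib(T^np_\bullet)| \to \fib|T^np_\bullet| \to \fib(T^np). \]
By Proposition~\ref{prop:stages} each $T^nB_k$ is connected, so the first arrow is an equivalence by Lemma~\ref{lem:BF}.
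The second is an equivalence because $T^n$ preserves the realizations of $E_\bullet$ and $B_\bullet$, by the same proposition.
Thus $\gamma^\bullet(p)$ is the levelwise realization of the maps of towers $\gamma^\bullet(p_k)$.

For each $k$, the map $p_k$ is the projection $F \times B_k \to B_k$.
Proposition~\ref{prop:products} identifies $\gamma^\bullet(p_k)$ with the equivalence
\[ T^\bullet F \to \fib(T^\bullet F \times T^\bullet B_k \to T^\bullet B_k). \]
By Lemma~\ref{lem:pro}(2), $\tau_{<\infty}$ inverts $\gamma^\bullet(p)$.
\end{proof}

\section{Applications}\label{sec:applications}
To use the theorem along a Postnikov tower, one must also know that $T^n$ preserves the connectivity of maps.
As in \cite{BEM}, for $i \ge 1$ let $\cX^{\sld}_{*,\ge i}$ consist of the $i$-connective pointed objects $X$ with $LX \in \cD_{\ge i}$.

\subsection{The connectivity estimate}
\begin{lemma}\label{lem:solid}
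Let $i \ge 1$.
\begin{enumerate}
\item Let $F \to E \xrightarrow{p} B$ be a fiber sequence with $B$ connected and $F \in \cX^{\sld}_{*,\ge i}$.
Then $\fib(Lp) \in \cD_{\ge i}$.
If also $B \in \cX^{\sld}_{*,\ge i}$, then $E \in \cX^{\sld}_{*,\ge i}$.
\item If $M \in \cD_{\ge i}$, then $RM \in \cX^{\sld}_{*,\ge i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{lem:cech} and \eqref{eq:split}, $\fib(Lp)$ is the realization of a simplicial object with terms $LF \oplus (LF \otimes LB_k)$.
These lie in $\cD_{\ge i}$ by (M).
The second claim follows, since $i$-connective objects of both $\cX_*$ and $\cD$ are closed under extensions.

(2) We have $LRM \in \cD_{\ge i}$ by Lemma~\ref{lem:first}(1).
By Lemma~\ref{lem:first}(2), $\Omega^jRM \simeq R\Omega^jM$ is connected for $0 \le j < i$, so $RM$ is $i$-connective.
\end{proof}

The next result is \cite[Proposition 5.3 and Corollary 5.4]{BEM}, again without axiom (S3).

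\begin{proposition}\label{prop:estimate}
Let $i \ge 1$ and let $f$ be a map in $\cX^{\sld}_{*,\ge 1}$ with $\fib(f) \in \cX^{\sld}_{*,\ge i}$.
Then $\fib(T^nf) \in \cX^{\sld}_{*,\ge i}$ for all $n$.
In particular, $T^n$ preserves $\cX^{\sld}_{*,\ge i}$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:solid}(1) gives $\fib(Lf) \in \cD_{\ge i}$.
Hence $\fib(D^nLf) \in \cD_{\ge i}$ by Lemmas~\ref{lem:conn} and~\ref{lem:layers}(2).
Lemma~\ref{lem:layers}(1) gives a fiber sequence
\[ R\fib(D^nLf) \to \fib(T^nf) \to \fib(T^{n-1}f), \]
and the first claim follows by induction from Lemma~\ref{lem:solid}.
For the second, take $f$ to be a map to the point.
\end{proof}

\subsection{Convergence}
\begin{corollary}\label{cor:convergence}
Let $X \in \cX^{\sld}_{*,\ge 1}$, and let $\dots \to X_1 \to X_0 = *$ be a tower under $X$.
Suppose that there are fiber sequences $X_{j+1} \to X_j \to RM_j$ with $M_j \in \cD_{\ge 2}$, and that for every $d \ge 1$ there is a $j$ with $\fib(X \to X_j) \in \cX^{\sld}_{*,\ge d}$.
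Then $\tau_{<\infty}cX \to \tau_{<\infty}T^\bullet X$ is an equivalence.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:solid}, applied to $R\Omega M_j \to X_{j+1} \to X_j$, shows that all $X_j$ lie in $\cX^{\sld}_{*,\ge 1}$.
So Theorem~\ref{thm:main} applies to the given fiber sequences.
By Lemma~\ref{lem:pro}(1), \eqref{eq:linear} and induction, the conclusion holds for every $X_j$.

Now let $Z$ be $(d-1)$-truncated, and choose $j$ as in the hypothesis.
By Proposition~\ref{prop:estimate}, the maps $X \to X_j$ and $T^nX \to T^nX_j$ have connected targets and $d$-connective fibers, so $\Map(-,Z)$ inverts them all.
Hence $\Map(-,cZ)$ inverts $cX \to T^\bullet X$, since it inverts $cX_j \to T^\bullet X_j$.
\end{proof}

\begin{example}
Let $\cX$ be the $\infty$-category of spaces and let $L$ be reduced integral chains.
A principal refinement of the Postnikov tower of a connected nilpotent space satisfies the hypotheses of Corollary~\ref{cor:convergence}.
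Passing to the limit, we recover the theorem of Bousfield and Kan that such a space is its own completion at $\mathbb Z$.
\end{example}

\end{document}
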